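# Uniqueness of positive semidefinite matrix factorizations of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when a matrix of rank $\binom{k+1}{2}$ has only one positive semidefinite (psd) factorization of size $k$. For $k=2$ we give a necessary and sufficient condition that allows zero entries and proportional factors, and we prove a conjecture of Dawson, Hoşten, Kubjas and Metsälampi. For general $k$ we find a moment condition that reduces to their criterion when $k=2$ and leaves only finitely many factorizations. Finally, we prove that $O(k^2)$ random rank-one factors force uniqueness. This order is optimal for matrices of rank $\binom{k+1}{2}$.

## 1 Introduction

Let $\mathcal S^k$ be the space of real symmetric $k\times k$ matrices with the inner product $\langle X,Y\rangle=\operatorname{tr}(XY)$, and let $n=\binom{k+1}{2}$ be its dimension. A *size-$k$ psd factorization* of $M\in\mathbb R_+^{p\times q}$ consists of psd matrices $A_1,\dots,A_p,B_1,\dots,B_q\in\mathcal S^k$ with $M_{ij}=\langle A_i,B_j\rangle$. Such factorizations describe semidefinite lifts of polytopes and quantum models of correlations [GPT, FGPRT]. We consider matrices of the largest possible rank, $n$. Their psd rank equals $k$.

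The group $\operatorname{GL}(k)$ acts on factorizations by $(A_i,B_j)\mapsto(SA_iS^T,S^{-T}B_jS^{-1})$. A factorization is *unique*, or *globally rigid*, if its orbit contains every size-$k$ psd factorization of $M$. It is *locally rigid* if its orbit contains all nearby ones.

Dawson, Hoşten, Kubjas and Metsälampi [DHKM] treated $k=2$, assuming that no two rank-one factors on the same side are proportional. Their main theorem characterizes uniqueness for positive $M$ by five inequalities, and gives a necessary condition when $M$ has one zero. They conjectured that 2-infinitesimal, local and global rigidity agree for every zero pattern. We settle the case $k=2$ and then pass to arbitrary $k$.

Two definitions are needed. For $k=2$, consider the following subsets of the circle $\mathbb{RP}^1$:
$$\mathcal X=\{\operatorname{im}A_i:\operatorname{rank}A_i=1\},\qquad \mathcal Y=\{\ker B_j:\operatorname{rank}B_j=1\}.$$
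Let $z=|\mathcal X\cap\mathcal Y|$. Let $2\kappa$ be the number of switches between $\mathcal X\setminus\mathcal Y$ and $\mathcal Y\setminus\mathcal X$ in one turn around the circle.

For any $k$, call a factorization *balanced* if, after a $\operatorname{GL}(k)$-action, some of the $A_i$ have positive multiples $a_ia_i^T$ that span $\mathcal S^k$, and some of the $B_j$ have positive multiples $b_jb_j^T$, such that
$$\sum_i a_i^{\otimes4}=\sum_j b_j^{\otimes4},\qquad \sum_i\|a_i\|^2a_ia_i^T=I. \tag{1}$$

**Theorem 1.1.** *Let $k\ge2$ and consider a size-$k$ psd factorization of $M$.*

1. *If $k=2$ and $\operatorname{rank}M=3$, then the factorization is unique if and only if $\kappa+z\ge3$. This is also equivalent to local rigidity and to 2-infinitesimal rigidity.*
2. *If the factorization is balanced, then the size-$k$ psd factorizations of $M$ form finitely many orbits. There is only one orbit if no nonzero quartic form vanishes at all the vectors in (1). For $k=2$ and positive $M$ of rank $3$, a factorization is balanced if and only if it is unique.*
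3. *Suppose that $N$ of the $A_i$ and $N$ of the $B_j$ have rank one, with independent uniformly distributed images. The remaining factors are arbitrary. Then, with probability at least $1-2e^{-\gamma N/k^2}$, the matrix $M$ has rank $n$ and the factorization is unique. Here $\gamma>0$ is an absolute constant.*

A matrix of rank $n$ has more than $k^2/2$ rows and columns, so the order $k^2$ in part 3 cannot be lowered. In every part, competing factorizations may have factors of any rank. For $k\ge3$ we obtain sufficient conditions, not a characterization.

The case $k=2$ corresponds to nesting an ellipse between two polygons. This picture has been used to prove connectedness of the space of orbits [FGPRT], to describe boundaries [KRR], and to decide existence [KMO]. Our separating quartics resemble the separating quadrics in the rigidity theory of bipartite frameworks [CG]. The step from local to global rigidity in [DHKM] relies on connectedness, which Colbrook and Stepaniants [CS] showed to fail for larger $k$.

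Our replacement for connectedness is the inequality $\|X\|\le\operatorname{tr}X$ for psd $X$. It plays the role that the second-order cone plays for sufficiently scattered nonnegative factorizations [HSS]. The closest results for general $k$ that we know come from quantum self-testing [MO, NPVA]. In [NPVA] a tight frame forces states to have rank one, and a form of Wigner's theorem then identifies them. Part 2 follows the same pattern. Those works assume normalized states and measurements, and they design the measurements for the given states. Stark [St] obtains uniqueness of the Gram matrix of the factors when further entries of it are known. In part 3 the two sides are independent and only $M$ is known.

The proof of part 3 has three steps. We first show that any competing factorization has factors close to rank one. A count of sign patterns then places it near the given orbit. Finally, a local argument with a radius independent of $k$ places it in the orbit.

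Section 2 introduces transition maps. Section 3 treats size two and Section 4 treats balanced factorizations. Section 5 deals with random factors and ends with the proof of Theorem 1.1.

## 2 Transition maps

We write $\|\cdot\|$ for the Euclidean and Frobenius norms and $\|\cdot\|_*$ for the nuclear norm. A nonzero psd matrix satisfies $\|X\|\le\operatorname{tr}X$, with equality exactly in rank one. Put $\Gamma_S(X)=SXS^T$. For invertible $S$ we call $\Gamma_S$ a *congruence*. The congruences form a closed subgroup of $\operatorname{GL}(\mathcal S^k)$.

Suppose that $\operatorname{rank}M=n$, or equivalently that the $A_i$ and the $B_j$ both span $\mathcal S^k$. As in [FGPRT, DHKM], every size-$k$ psd factorization of $M$ then equals $(\Phi(A_i),\Psi(B_j))$ for a unique invertible linear map $\Phi$, where $\Psi=(\Phi^*)^{-1}$. Thus
$$\langle\Phi(X),\Psi(Y)\rangle=\langle X,Y\rangle\qquad\text{for all }X,Y\in\mathcal S^k. \tag{2}$$
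We call $\Phi$ a *transition map*. Uniqueness means that every transition map is a congruence. Scaling the factors by positive numbers does not change the set of transition maps, and adding factors can only shrink it. Hence uniqueness passes from a submatrix of rank $n$ to $M$.

**Lemma 2.1.** *Suppose that $\Phi(I)$ and $\Psi(I)$ are positive definite. After composing $\Phi$ with a congruence, we have*
$$\Phi(I)=\Psi(I)=:R,\qquad \|R\|^2=k,\qquad \operatorname{tr}R\le k .$$

*Proof.* Replacing $\Phi$ by $\Gamma_S\Phi$ replaces $\Psi$ by $\Gamma_{S^{-T}}\Psi$. First arrange $\Phi(I)=I$, and then use $S=\Psi(I)^{1/4}$. Now (2) gives $\|R\|^2=k$, and Cauchy–Schwarz bounds the trace. ∎

We call such a transition map *normalized*.

## 3 Rigidity in size two

In this section $k=2$ and $\operatorname{rank}M=3$. We translate each notion of rigidity into a sign condition on a binary quartic.

### 3.1 Separating quartics

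The bilinear form $[X,Y]=\frac12\langle X,\operatorname{adj}Y\rangle$ on $\mathcal S^2$ is symmetric and nondegenerate, and $[X,X]=\det X$. The adjoint of a linear map $D$ with respect to this form is $D^\dagger=\operatorname{adj}\circ D^*\circ\operatorname{adj}$. If $B_j$ has rank one and kernel $\mathbb Ry$, then $\operatorname{adj}B_j$ is a positive multiple of $yy^T$.

For $x\neq0$, the orthogonal complement of $xx^T$ for $[\cdot,\cdot]$ is the plane
$$L_x=\{xw^T+wx^T:w\in\mathbb R^2\}.$$
On $L_x$ we have $\det\le0$, with equality only on $\mathbb Rxx^T$.

To a map $D=D^\dagger$ we associate the quartic $f_D(x)=[xx^T,D(xx^T)]$. Every binary quartic is a quadratic form in the entries of $xx^T$, so it arises in this way. By a dimension count, $f_D=0$ exactly when $D$ is scalar. Differentiation gives
$$\nabla f_D(x)=0\iff [L_x,D(xx^T)]=0\iff xx^T\text{ is an eigenvector of }D. \tag{3}$$

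We also use the divided difference identity. For $t_1<\dots<t_{\nu+2}$ and a polynomial $g$ of degree at most $\nu$,
$$\sum_l \frac{g(t_l)}{\prod_{l'\ne l}(t_l-t_{l'})}=0. \tag{4}$$
The denominators alternate in sign.

**Lemma 3.1.** *Consider binary quartics $f$ whose gradient vanishes on $\mathcal X\cap\mathcal Y$.*

1. *If $\kappa+z\ge3$, $f\ge0$ on $\mathcal X$ and $f\le0$ on $\mathcal Y$, then $f=0$.*
2. *If $\kappa+z\le2$, then some such $f\ne0$ is positive on $\mathcal X\setminus\mathcal Y$ and negative on $\mathcal Y\setminus\mathcal X$.*

*Proof.* Let $h$ be the product of $z$ linear forms vanishing at the points of $\mathcal X\cap\mathcal Y$. The gradient condition says that $h^2$ divides $f$.

For the first claim we may assume $z\le2$, and we write $f=h^2g$. The form $g$ has degree $4-2z$, and it weakly alternates in sign at $6-2z$ points. By (4), applied in an affine chart containing these points, $g$ vanishes at all of them. Hence $g=0$.

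For the second claim, let $g$ be a product of $2\kappa$ linear forms, with one root in each gap where a switch occurs. Take $f=\pm h^2g\,\|x\|^{2(2-\kappa-z)}$ with the appropriate sign. ∎

### 3.2 Equivalence of the rigidity notions

In [DHKM], a *2-infinitesimal motion* is given by a linear map $D$ such that all $A_i+tD(A_i)$ and $B_j-tD^*(B_j)$ are psd for small $t\ge0$. A factorization is *2-infinitesimally rigid* if every such $D$ is scalar.

**Theorem 3.2.** *The following are equivalent: (a) $\kappa+z\ge3$; (b) 2-infinitesimal rigidity; (c) local rigidity; (d) global rigidity.*

*Proof.* *(a) implies (d).* Let $\Phi$ be a transition map. Put $D=\Phi^\dagger\Phi$, so that $f_D(x)=\det\Phi(xx^T)$. This is nonnegative on $\mathcal X$.

Let $\mathbb Ry=\ker B_j$ belong to $\mathcal Y$. Every $W\in L_y$ satisfies $\langle\Phi(W),\Psi(B_j)\rangle=\langle W,B_j\rangle=0$. Since $\Psi(B_j)$ is nonzero and psd, $\Phi(W)$ is not definite. So $\det\circ\,\Phi\le0$ on $L_y$, and in particular $f_D(y)\le0$. If $\mathbb Ry$ also lies in $\mathcal X$, then $yy^T$ maximizes $\det\circ\,\Phi$ on $L_y$. This gives $[L_y,D(yy^T)]=0$.

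By (3) and Lemma 3.1, $f_D=0$. Thus $\det\circ\,\Phi$ is a nonzero multiple of $\det$, and the multiple is positive because $\det$ has signature $(1,2)$. By the classical description of the Lorentz group $O(1,2)$, we get $\Phi=\pm\Gamma_S$. The sign is positive because the $\Phi(A_i)$ are psd.

*(a) implies (b).* Let $D$ be a 2-infinitesimal motion and put $f=f_{D+D^\dagger}$. For $W=xx^T$ with $\mathbb Rx\in\mathcal X$,
$$0\le\det(W+tD(W))=tf(x)+t^2\det D(W).$$
Hence $f(x)\ge0$. If $f(x)=0$, then $D(W)\in L_x$ and $\det D(W)\ge0$, so $W$ is an eigenvector of $D$.

The matrices $\operatorname{adj}B_j-tD^\dagger(\operatorname{adj}B_j)$ are also psd. So in the same way $f\le0$ on $\mathcal Y$, with equality only at eigenvectors of $D^\dagger$. By (3) and Lemma 3.1, $f=0$, that is, $D+D^\dagger=2\lambda\,\mathrm{Id}$.

Now $\mathcal X$ has at least $\kappa+z\ge3$ points. Three of them give a basis $W_1,W_2,W_3$ of eigenvectors of $D$, with eigenvalues $\mu_1,\mu_2,\mu_3$. For $l\neq l'$ we have $[W_l,W_{l'}]\ne0$, and therefore $\mu_l+\mu_{l'}=2\lambda$. Hence $D=\lambda\,\mathrm{Id}$.

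*If (a) fails, so do (b) and (c).* Choose $D=D^\dagger$ with $f_D$ as in Lemma 3.1(2). For small $t>0$, the matrices $e^{tD}(A_i)$ and $e^{-tD}(\operatorname{adj}B_j)$ are psd, and so are their linearizations in $t$. This is clear in ranks $0$ and $2$. In rank one, either the matrix is an eigenvector of $D$ by (3), or its trace is positive and its determinant has positive derivative at $t=0$.

Thus $D$ is a nonscalar 2-infinitesimal motion, and $e^{tD}$ is a transition map. It is not a congruence for small $t>0$, because $(e^{tD})^\dagger e^{tD}=e^{2tD}$ is not scalar.

Since (d) implies (c), the proof is complete. ∎

## 4 Balanced factorizations

We return to arbitrary $k$. The next theorem shows that condition (1) forces competing factors to have rank one.

**Theorem 4.1.** *Consider a balanced factorization, in the position where (1) holds.*

1. *Every transition map can be normalized. A normalized one is an isometry with $\Phi=\Psi$ and $\Phi(I)=I$, and it sends the matrices $a_ia_i^T$ and $b_jb_j^T$ in (1) to matrices of rank one.*
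2. *There are finitely many orbits, and every size-$k$ psd factorization of $M$ is locally rigid.*
3. *If no nonzero quartic form vanishes at all the vectors in (1), then the factorization is unique.*

*Proof.* Rescale the factors in (1) so that $A_i=a_ia_i^T$ and $B_j=b_jb_j^T$. All sums below run over these factors. By (1),
$$T:=\sum_i\langle A_i,\cdot\rangle A_i=\sum_j\langle B_j,\cdot\rangle B_j$$
is a positive definite operator on $\mathcal S^k$ with $T(I)=I$ and $\operatorname{Tr}T=\sum_i\|a_i\|^4=k$. In particular the $B_j$ span $\mathcal S^k$, so $\operatorname{rank}M=n$.

The matrix $\Phi(I)=\sum_i\operatorname{tr}(A_i)\Phi(A_i)$ is positive definite, because its psd summands span $\mathcal S^k$. The same holds for $\Psi(I)$, so we may normalize.

Take the polar decomposition $\Phi=UH$ on $\mathcal S^k$. Then $\Psi=UH^{-1}$, and
$$\langle H(A_i),A_i\rangle\le\|A_i\|\,\|\Phi(A_i)\|\le\operatorname{tr}(A_i)\operatorname{tr}\Phi(A_i).$$
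Summing gives $\operatorname{Tr}(TH)\le\operatorname{tr}R$. The $B_j$ likewise give $\operatorname{Tr}(TH^{-1})\le\operatorname{tr}R$. Since $H+H^{-1}\succeq2\,\mathrm{Id}$,
$$2k\le\operatorname{Tr}\big(T(H+H^{-1})\big)\le2\operatorname{tr}R\le2k .$$
Equality holds throughout. Hence $H=\mathrm{Id}$, $R=I$, and all $\Phi(A_i)$ and $\Psi(B_j)$ have rank one. This proves the first claim.

Write $\Phi(A_i)=c_ic_i^T$ and $\Psi(B_j)=d_jd_j^T$. The matrix $(\langle c_i,d_j\rangle)$ has rank $k$ and entries $\pm\langle a_i,b_j\rangle$. There are finitely many such matrices. Each determines the $c_i$ up to $\operatorname{GL}(k)$, and hence $\Phi$ up to a congruence. So there are finitely many orbits. They are closed, and therefore open in the space of factorizations.

For the third claim, the $2\times2$ minors of $\Phi(xx^T)$ are quartics in $x$ that vanish at all the vectors in (1). So they vanish identically. As $\Phi$ preserves traces, it maps rank-one orthogonal projections to rank-one orthogonal projections. Wigner's theorem states that a map on these projections that preserves inner products is conjugation by an orthogonal matrix [Ge]. Thus $\Phi$ is a congruence. ∎

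For positive matrices and $k=2$, balancedness is equivalent to the criterion of [DHKM].

**Proposition 4.2.** *A size-$2$ psd factorization of a positive matrix of rank $3$ is unique if and only if it is balanced.*

*Proof.* A balanced factorization is locally rigid by Theorem 4.1, and hence unique by Theorem 3.2.

Conversely, positivity gives $z=0$, so uniqueness gives $\kappa\ge3$. Choose three points of $\mathcal X$ and three points of $\mathcal Y$ that alternate. By (4) they have representatives with $\sum x_i^{\otimes4}=\sum y_j^{\otimes4}$. This identity is preserved by the $\operatorname{GL}(2)$-action.

Act by a matrix $S\in\operatorname{SL}(2)$ that minimizes $\sum\|Sx_i\|^4$. After a common scaling of the six vectors, the first-order condition reads $\sum\|x_i\|^2x_ix_i^T=I$. So the self-adjoint operator $T=\sum\langle x_ix_i^T,\cdot\rangle x_ix_i^T$ fixes $I$. It therefore commutes with $\operatorname{adj}$, which fixes $I$ and negates $I^\perp$.

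Put $a_i=x_i$, and let $b_j$ be $y_j$ rotated by a right angle. Then $b_jb_j^T=\operatorname{adj}(y_jy_j^T)$ is a positive multiple of a factor, and $\operatorname{adj}\circ\, T\circ\operatorname{adj}=T$ gives (1). ∎

Unique factorizations of positive matrices already occur in the smallest possible format, $n\times n$.

**Corollary 4.3.** *Let $k\ge2$ and $N\ge n$, and let $P$ be a generic orthogonal projection of rank $k$ in $\mathbb R^N$. Then $M=(P_{ij}^2)$ is positive, has rank $n$, and has a unique size-$k$ psd factorization.*

*Proof.* Write $P_{ij}=\langle v_i,v_j\rangle$ with $v_i\in\mathbb R^k$ and $\sum v_iv_i^T=I$. Generically all $P_{ij}\ne0$ and the $v_iv_i^T$ span $\mathcal S^k$. The factorization $A_i=B_i=v_iv_i^T$ is balanced, with $a_i=b_i=v_i/\|v_i\|^{1/2}$. Proposition 4.2 settles $k=2$, so let $k\ge3$.

By Theorem 4.1, a normalized transition map sends $v_iv_i^T$ to $c_ic_i^T$, where $\sum c_ic_i^T=I$. The Gram matrix of the $c_i$ is then a projection of the form $(s_{ij}P_{ij})$, for a symmetric sign matrix $s$ with unit diagonal. The Grassmannian is irreducible and $P$ is generic, so $(s_{ij}P'_{ij})$ is a projection for every orthogonal projection $P'$ of rank $k$.

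Since $N-3\ge k-1$, we may take $P'$ to be the direct sum of a rank-one $3\times3$ block without zeros and a diagonal matrix. The signed block is a projection of trace one, so it has rank one. Hence $s_{ij}s_{jl}s_{li}=1$ for all triples, and $s_{ij}=s_{1i}s_{1j}$. It follows that $c_i=\pm Qv_i$ for an orthogonal matrix $Q$. ∎

**Example 4.4.** Balancedness alone does not give uniqueness when $k=3$. Let $v_1,\dots,v_6$ be unit vectors along the diagonals of a regular icosahedron. The factorization $A_i=B_i=v_iv_i^T$ is balanced, and $M$ has diagonal entries $1$ and all other entries $1/5$. Exchanging $v_1$ and $v_2$ gives another factorization. It lies in a different orbit, since a linear map of $\mathbb R^3$ that fixes four lines in general position is scalar. So local rigidity does not imply global rigidity in size three.

## 5 Random rank-one factors

The first identity in (1) consists of about $k^4/24$ equations. In this section we show that an approximate form of it, which holds for $O(k^2)$ random vectors, suffices for such vectors. The notations $\lesssim$ and $O(\cdot)$ hide only absolute constants.

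### 5.1 Regular samples

Let $a$ be a uniform unit vector in $\mathbb R^k$. For a function $F$ from the sphere to a Euclidean space, put $|F|_s=(\mathbb E\|F(a)\|^s)^{1/s}$. We identify a linear map $D$ on $\mathcal S^k$ with the quadratic function $D[a]:=D(aa^T)$, which defines $|D|_s$. An average over an index in $\{1,\dots,m\}$ is written $\widehat{\mathbb E}$.

We use three standard facts. First,
$$\mathbb E\,\langle X,aa^T\rangle\langle Y,aa^T\rangle=\frac{\operatorname{tr}X\operatorname{tr}Y+2\langle X,Y\rangle}{k(k+2)}. \tag{5}$$

Second, a vector-valued form $F$ of degree at most two satisfies
$$|F|_4\le3|F|_2,\qquad |F|_2\le9|F|_1. \tag{6}$$
For scalar polynomials in Gaussian variables, the first bound is hypercontractivity [Ja, Theorem 5.10]. It passes to the sphere by homogeneity and to vectors by Minkowski's inequality. The second bound follows from the first by Hölder's inequality.

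Third, let $\xi_1,\dots,\xi_m$ be independent copies of a random vector $\xi$, and let $\varphi(t)$ be $t$ or $|t|$. Symmetrization and contraction [LT, Lemma 6.3 and Theorem 4.12] give
$$\mathbb E\sup_{\|w\|\le1}\Big|\widehat{\mathbb E}\,\varphi(\langle w,\xi_i\rangle)-\mathbb E\,\varphi(\langle w,\xi\rangle)\Big|\le4\sqrt{\mathbb E\|\xi\|^2/m}. \tag{7}$$

**Definition 5.1.** Let $0<\varepsilon\le10^{-3}$. Unit vectors $a_1,\dots,a_m$ are *$\varepsilon$-regular* if, for both choices of $\varphi$ and every real form $f$ of degree $\nu\in\{1,2,3\}$,
$$\big|\widehat{\mathbb E}\,\varphi(f(a_i))-\mathbb E\,\varphi(f(a))\big|\le\varepsilon k^{\nu/2-1}|f|_2 .$$

**Lemma 5.2.** *If $m\ge(240k/\varepsilon)^2$, then $m$ independent uniform unit vectors are $\varepsilon$-regular with probability at least $0.9$.*

*Proof.* Apply (7) with $\xi$ the vector of values at $a$ of an orthonormal basis of the forms of degree $\nu$. Then $\mathbb E\|\xi\|^2\le k^\nu$. By Markov's inequality, each of the six conditions fails with probability at most $4k/(\varepsilon\sqrt m)$. ∎

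**Lemma 5.3.** *Let $a_1,\dots,a_m$ be $\varepsilon$-regular, and let $F$ be a vector-valued form of degree $\nu\in\{1,2,3\}$.*

1. *We have $\big|\widehat{\mathbb E}\|F(a_i)\|-|F|_1\big|\le2\varepsilon k^{\nu/2-1}|F|_2$. If $\nu\le2$, then $|F|_2/10\le\widehat{\mathbb E}\|F(a_i)\|\le2|F|_2$. In particular, the $a_ia_i^T$ span $\mathcal S^k$.*
2. *If $\nu=2$ and $\theta_i\in[0,1]$, then $\widehat{\mathbb E}\,\theta_i\|F(a_i)\|\le3(\widehat{\mathbb E}\theta_i+\varepsilon)^{1/2}|F|_2$.*
3. *If $\Phi$ is invertible and all $\Phi[a_i]\succeq0$, then $\Phi(I)\succ0$ and $\widehat{\mathbb E}\,\Phi[a_i]\preceq(1+20\varepsilon)\Phi(I)/k$.*

*Proof.* For a standard Gaussian vector $g$, we have $\|v\|=\sqrt{\pi/2}\,\mathbb E_g|\langle g,v\rangle|$ and $\mathbb E_g|\langle g,F\rangle|_2\le|F|_2$. So scalar estimates pass to vectors with the loss of a factor $\sqrt{\pi/2}$. Together with (6), this proves the first claim.

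For the second claim, let $f$ be a scalar quadratic form with $|f|_2=1$, and let $h>0$. On the sphere, $f\pm h$ are quadratic forms, and
$$(|f|-h)_+=\tfrac12(|f-h|+|f+h|)-h\le f^2/(4h).$$
Since $\theta|f|\le h\theta+(|f|-h)_+$, regularity gives
$$\widehat{\mathbb E}\,\theta_i|f(a_i)|\le h\,\widehat{\mathbb E}\theta_i+\frac1{4h}+\varepsilon(1+h).$$
The best $h$ gives at most $2(\widehat{\mathbb E}\theta_i+\varepsilon)^{1/2}$. Now pass to vectors.

Finally, let $f\ne0$ be a quadratic form that is nonnegative on the sample. Then $|f|_2\le10\,\widehat{\mathbb E}f(a_i)$, so $\mathbb Ef\ge(1-10\varepsilon)\widehat{\mathbb E}f(a_i)>0$. The third claim is the case $f(a)=x^T\Phi[a]x$ with $x\ne0$. ∎

### 5.2 Rounding to rank one

For a normalized transition map, (2) gives $\langle\Phi[a],\Psi[a]\rangle=1$ for every unit vector $a$. Hence $\|\Phi[a]\|\,\|\Psi[a]\|\ge1$, and
$$\mathbb E\|\Phi[a]\|+\mathbb E\|\Psi[a]\|\ \ge\ 2\ \ge\ \frac{2\operatorname{tr}R}{k}=\mathbb E\operatorname{tr}\Phi[a]+\mathbb E\operatorname{tr}\Psi[a]. \tag{8}$$
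On the samples, positive semidefiniteness gives the opposite comparison between norm and trace. We play the two against each other.

**Proposition 5.4.** *Let $(a_i)$ and $(b_j)$ be $\varepsilon$-regular, and let $\Phi$ be a normalized transition map of $(a_ia_i^T,b_jb_j^T)$. Then $|\Phi-\Psi|_2\lesssim\sqrt\varepsilon$, and there are vectors $c_i,d_j\in\mathbb R^k$ of norm at most one with*
$$\widehat{\mathbb E}\,\|\Psi[b_j]-d_jd_j^T\|\lesssim\sqrt\varepsilon,\qquad \big\|\widehat{\mathbb E}\,d_jd_j^T-I/k\big\|_*\lesssim\sqrt\varepsilon, \tag{9}$$
$$\widehat{\mathbb E}_i\widehat{\mathbb E}_j\big(|\langle a_i,b_j\rangle|-|\langle c_i,d_j\rangle|\big)^2\lesssim\sqrt\varepsilon/k. \tag{10}$$

*Proof.* By Lemma 5.3(3), $\widehat{\mathbb E}\|\Phi[a_i]\|\le\widehat{\mathbb E}\operatorname{tr}\Phi[a_i]\le2$. So $|\Phi|_2\le20$ by Lemma 5.3(1), and
$$\mathbb E\|\Phi[a]\|-40\varepsilon\le\widehat{\mathbb E}\|\Phi[a_i]\|\le\widehat{\mathbb E}\operatorname{tr}\Phi[a_i]\le\frac{\operatorname{tr}R}{k}+20\varepsilon\le1+20\varepsilon .$$
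The same chain holds for $\Psi$ and the $b_j$. By (8), every term in both chains equals $1+O(\varepsilon)$. In particular,
$$\|R-I\|^2=2k-2\operatorname{tr}R\lesssim\varepsilon k.$$

Put $\lambda=\|\Phi[a]\|+\|\Psi[a]\|\ge2$. Then $\|\Phi[a]-\Psi[a]\|^2\le(\lambda-2)(\lambda+2)$ and $\mathbb E(\lambda-2)\lesssim\varepsilon$. Cauchy–Schwarz and (6) give $|\Phi-\Psi|_2\lesssim\sqrt\varepsilon$. Moreover, the identity $\|\Psi[a]\|^2=1+\langle\Psi[a],\Psi[a]-\Phi[a]\rangle$ implies
$$\|\Psi[a]\|\le1+\|\Phi[a]-\Psi[a]\|.$$

Let $W=\Psi[b_j]$ have largest eigenvalue $w$, with unit eigenvector $u$. Set $d_j=\min(1,w)^{1/2}u$ and $Z'_j=W-d_jd_j^T\succeq0$. Since $w\ge\|W\|^2/\operatorname{tr}W\ge2\|W\|-\operatorname{tr}W$,
$$\operatorname{tr}Z'_j=(\operatorname{tr}W-w)+(w-1)_+\le2(\operatorname{tr}W-\|W\|)+\|\Phi[b_j]-\Psi[b_j]\| .$$
Thus $\widehat{\mathbb E}\operatorname{tr}Z'_j\lesssim\sqrt\varepsilon$, which gives the first bound in (9). The matrix $(1+20\varepsilon)R/k-\widehat{\mathbb E}\,d_jd_j^T$ is psd and has trace $O(\sqrt\varepsilon)$. Together with $\|R-I\|_*\lesssim k\sqrt\varepsilon$, this gives the second bound.

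Define $c_i$ and $Z_i=\Phi[a_i]-c_ic_i^T$ in the same way. By (2),
$$0\le\langle a_i,b_j\rangle^2-\langle c_i,d_j\rangle^2\le\langle Z_i,\Psi[b_j]\rangle+\langle\Phi[a_i],Z'_j\rangle .$$
Let $R_+$ be the positive part of $R-I$. We use $R\preceq I+R_+$, the bounds $0\preceq Z_i\preceq\Phi[a_i]$, and Lemma 5.3(3) twice:
$$\widehat{\mathbb E}_i\widehat{\mathbb E}_j\langle Z_i,\Psi[b_j]\rangle\le\frac2k\,\widehat{\mathbb E}_i\langle Z_i,I+R_+\rangle\le\frac2k\Big(\widehat{\mathbb E}_i\operatorname{tr}Z_i+\frac2k\langle R,R_+\rangle\Big)\lesssim\frac{\sqrt\varepsilon}k .$$
The other term is symmetric. Now (10) follows, because $(s-t)^2\le s^2-t^2$ for $s\ge t\ge0$. ∎

### 5.3 Recovering the signs

Estimate (10) concerns only absolute values. To recover the vectors, we restrict to $O(k/\delta^2)$ columns, where the sign patterns are few enough for a union bound.

**Proposition 5.5.** *For each $\delta\in(0,\frac12]$ there are $\eta>0$ and $k_1$ with the following property. Let $k\ge k_1$ and $m\ge k^2$. Fix unit vectors $b_1,\dots,b_m$ with $\|\widehat{\mathbb E}\,b_jb_j^T-I/k\|\le\delta/\sqrt k$, and let $a_1,\dots,a_m$ be independent uniform unit vectors. With probability at least $0.9$, for all $c_i,d_j\in\mathbb R^k$ satisfying $\|d_j\|\le1$ and*
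$$\big\|\widehat{\mathbb E}\,d_jd_j^T-I/k\big\|_*\le\eta,\qquad \widehat{\mathbb E}_i\widehat{\mathbb E}_j\big(|\langle a_i,b_j\rangle|-|\langle c_i,d_j\rangle|\big)^2\le\eta/k,$$
*there is an orthogonal matrix $Q$ with $\widehat{\mathbb E}\,\|d_jd_j^T-\Gamma_Q[b_j]\|\lesssim\delta^{1/4}$.*

*Proof.* Put $r=\lceil k/\delta^2\rceil$ and $\ell=\lceil\delta^2k\rceil$. For $J=(j_1,\dots,j_r)\in\{1,\dots,m\}^r$, let $G_J$ be the $r\times k$ matrix with rows $b_{j_l}^T/\sqrt r$. Then $\|G_J\|=1$. Call an $r\times k$ matrix *wide* if its $\ell$-th largest singular value is at least $\sqrt{\delta/k}$.

*The random event.* For an orthogonal projection $P$ of rank $\ell<k$ and $0<\beta<1$, we have $\Pr(\|Pa\|^2\le\beta\ell/k)\le(e\beta)^{\ell/2}$ by [DG, Lemma 2.2]. So a wide matrix $H$ satisfies, for small $t>0$,
$$\Pr\big(\|Ha\|\le t/\sqrt k\big)\le(et^2/\delta^3)^{\ell/2}.$$
Fix $t\in(0,\delta)$, depending only on $\delta$, for which this is at most $2^{-r}e^{-k}$. Put $\eta=t^2/40$.

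Let $\mathcal N$ be a $t/(2\sqrt k)$-net, in the spectral norm, of the orthogonal projections of $\mathbb R^r$. We can take $|\mathcal N|\le(1+4\sqrt k/t)^{r^2}$. Given $J$ and $\Pi'\in\mathcal N$, call $i$ *exceptional* if there is a diagonal sign matrix $\Delta$ such that $H=\Pi'\Delta G_J$ is wide and $\|Ha_i\|\le t/\sqrt k$.

For fixed $(J,\Pi')$, the indices are exceptional independently, each with probability at most $e^{-k}$. So the probability that some pair $(J,\Pi')$ has at least $m/2$ exceptional indices is at most
$$m^r\,(1+4\sqrt k/t)^{r^2}\,2^m\,e^{-km/2}.$$
This is below $0.1$ for $m\ge k^2$ and $k\ge k_1(\delta)$. From now on assume that there is no such pair, and let $c_i,d_j$ be as in the statement.

*Choosing the columns.* For a tuple $J$, write $G=G_J$, and let $K$ have rows $d_{j_l}^T/\sqrt r$. Choose diagonal sign matrices $\Delta_i$ that match the signs of the coordinates of $\Delta_iGa_i$ to those of $Kc_i$. We claim that some $J$ satisfies
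$$\widehat{\mathbb E}\,\|\Delta_iGa_i-Kc_i\|^2\le5\eta/k, \tag{11}$$
$$\|G^TG-\widehat{\mathbb E}\,b_jb_j^T\|\le5\delta/\sqrt k,\qquad\|K^TK-\widehat{\mathbb E}\,d_jd_j^T\|\le5\delta/\sqrt k, \tag{12}$$
$$\sup_{Q\text{ orthogonal}}\Big|\frac1r\sum_l|\langle Qb_{j_l},d_{j_l}\rangle|-\widehat{\mathbb E}\,|\langle Qb_j,d_j\rangle|\Big|\le20\delta. \tag{13}$$
Indeed, for a uniformly random $J$, each of the four left sides has mean at most one fifth of its bound. For (11) this is the hypothesis. For (12) it follows from a variance bound and $r^{-1/2}\le\delta/\sqrt k$. For (13) it is (7) with $\xi=d_jb_j^T$ and $w=Q/\sqrt k$. Markov's inequality proves the claim.

By (12), both $G^TG$ and $K^TK$ are within $6\delta$ of $I/k$ in the nuclear norm. Write $G=U(G^TG)^{1/2}$ and $K=V(K^TK)^{1/2}$, where $U$ and $V$ have $k$ orthonormal columns. The Powers–Størmer inequality $\|X^{1/2}-Y^{1/2}\|^2\le\|X-Y\|_*$ for psd $X,Y$ [PS] gives
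$$\|G-U/\sqrt k\|\lesssim\sqrt\delta,\qquad\|K-V/\sqrt k\|\lesssim\sqrt\delta. \tag{14}$$

*Aligning the vectors.* Let $\Pi=I-VV^T$, so that $\Pi K=0$. Let $\Pi'\in\mathcal N$ be within $t/(2\sqrt k)$ of $\Pi$. By (11), at least $m/2$ indices satisfy $\|\Pi\Delta_iGa_i\|\le t/(2\sqrt k)$, and hence $\|\Pi'\Delta_iGa_i\|\le t/\sqrt k$. One of these indices is not exceptional. For its sign matrix $\Delta$, the matrix $H=\Pi'\Delta G$ is not wide.

Thus at most $\delta^2k$ singular values of $H$ exceed $\sqrt{\delta/k}$. Since $H^TH\preceq G^TG$, Cauchy–Schwarz gives
$$\|H\|^2\le\delta+\delta\sqrt k\,\|G^TG\|\lesssim\delta .$$
Hence $\|\Pi\Delta G\|\lesssim\sqrt\delta$. By (14),
$$\|V^T\Delta U\|^2=k-\|\Pi\Delta U\|^2\ge k(1-O(\delta)).$$
The singular values of $V^T\Delta U$ are at most one, so its nuclear norm obeys the same lower bound. Therefore some orthogonal $Q$ satisfies $\langle\Delta U,VQ\rangle\ge k(1-O(\delta))$. By (14) again,
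$$\frac1r\sum_l|\langle Qb_{j_l},d_{j_l}\rangle|\ge\langle\Delta G,KQ\rangle\ge1-O(\sqrt\delta).$$
Now (13) gives $\widehat{\mathbb E}\,|\langle Qb_j,d_j\rangle|\ge1-O(\sqrt\delta)$. The result follows from $\|d_jd_j^T-\Gamma_Q[b_j]\|^2\le4(1-|\langle Qb_j,d_j\rangle|)$. ∎

### 5.4 From approximate to exact rigidity

The local argument rests on the fact that $D[a]a$ is always close to a linear function of $a$.

**Lemma 5.6.** *Let $D$ be a linear map on $\mathcal S^k$ and put $F(a)=D[a]a$. Let $F_1$ be the $L^2$-orthogonal projection of $F$ onto the linear maps $\mathbb R^k\to\mathbb R^k$. Then $|F-F_1|_2\le\sqrt{3/k}\,|D|_2$.*

*Proof.* Let $f(a)=\langle\Theta,a^{\otimes3}\rangle$ for a symmetric tensor $\Theta$, and put $\tau_l=\sum_s\Theta_{lss}$. The Gaussian moment formula gives
$$\mathbb Ef^2=\frac{6\|\Theta\|^2+9\|\tau\|^2}{k(k+2)(k+4)}.$$
The linear part of $f$ is $f_1(a)=3\langle\tau,a\rangle/(k+2)$, and $\mathbb Ef_1^2=9\|\tau\|^2/(k(k+2)^2)$. Hence
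$$\mathbb E(f-f_1)^2\le\frac{6\|\Theta\|^2}{k(k+2)(k+4)}.$$

Apply this to each coordinate $\sum_sD[a]_{ls}a_s$ of $F$. Before symmetrization, the squared norms of the coefficient tensors add up to the squared Hilbert–Schmidt norm $\|D\|_{\rm HS}^2$. Symmetrization does not increase them. Finally, (5) gives $2\|D\|_{\rm HS}^2\le k(k+2)|D|_2^2$. ∎

**Proposition 5.7.** *There is an absolute constant $\delta_0>0$ with the following property. Let $k\ge1/\delta_0$, and let $a_1,\dots,a_m$ be $\delta_0$-regular. Suppose that a linear map $\Phi$ and an orthogonal matrix $Q$ satisfy*
$$\Phi[a_i]\succeq0\ \text{ for all }i,\qquad|\Phi-\Gamma_Q|_2\le\delta_0,\qquad\mathbb E\|\Phi[a]\|\ge\mathbb E\operatorname{tr}\Phi[a].$$
*Then $\Phi=\Gamma_S$ for some matrix $S$.*

*Proof.* We may assume $Q=I$. Choose $S\in\mathbb R^{k\times k}$ minimizing $|\Phi-\Gamma_S|_2$. A minimizer exists because $|\Gamma_S|_2\ge\|S\|^2/k$. Put $D=\Phi-\Gamma_S$ and $\sigma=|D|_2\le\delta_0$. We will show that $\sigma=0$. The first-order condition for $S$ is
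$$\mathbb E\,\langle D[a]Sa,La\rangle=0\qquad\text{for all }L\in\mathbb R^{k\times k}. \tag{15}$$

*The matrix $S$ is close to $\pm I$.* For every $v$ we have $\|v-a\|^2\|v+a\|^2\le2\|vv^T-aa^T\|^2$. Take $v=Sa$ and average. By (5) and $|\Gamma_S-\mathrm{Id}|_2\le2\delta_0$,
$$\tfrac12\,|Sa-a|_2^2\,|Sa+a|_2^2\le\mathbb E\,\|Sa-a\|^2\|Sa+a\|^2\le8\delta_0^2 .$$
One of the two norms on the left is at least one. After replacing $S$ by $-S$ if necessary, we get $|Sa-a|_2\le4\delta_0$.

*The matrix $D[a]$ almost annihilates $Sa$.* Let $F$ and $F_1$ be as in Lemma 5.6. By (15), $F_1$ is also the projection of $D[a](a-Sa)$. Cauchy–Schwarz and (6) give $|F_1|_2\lesssim\delta_0\sigma$. On the sphere, $F-F_1$ is a cubic form. So Lemmas 5.6 and 5.3(1) give
$$|F|_2\lesssim\sqrt{\delta_0}\,\sigma,\qquad\widehat{\mathbb E}\|F(a_i)\|\le2|F_1|_2+(1+2\delta_0\sqrt k)\sqrt{3/k}\,\sigma\lesssim\sqrt{\delta_0}\,\sigma. \tag{16}$$
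Write $Sa_i=\|Sa_i\|u_i$ with unit vectors $u_i$. Then $\theta_i:=\frac12\|u_i-a_i\|\le\min(1,\|Sa_i-a_i\|)$, so $\widehat{\mathbb E}\theta_i\lesssim\delta_0$. By (16) and Lemma 5.3(2),
$$\widehat{\mathbb E}\,\|D[a_i]u_i\|\lesssim\sqrt{\delta_0}\,\sigma. \tag{17}$$

*The map $D$ increases the mean trace.* Put $g(a)=\operatorname{tr}D[a]$ and $P_i=I-u_iu_i^T$. The matrix $P_iD[a_i]P_i=P_i\Phi[a_i]P_i$ is psd, so its norm is at most its trace. Hence
$$\|D[a_i]\|\le\operatorname{tr}(P_iD[a_i]P_i)+2\|D[a_i]u_i\|\le g(a_i)+3\|D[a_i]u_i\| .$$
The left side has average at least $\sigma/10$. For small $\delta_0$, (17) therefore gives $\widehat{\mathbb E}g(a_i)\ge\sigma/20$. The same inequality gives $g(a_i)\ge-3\|D[a_i]u_i\|$, so for small $\delta_0$ we also have $\widehat{\mathbb E}|g(a_i)|\le2\widehat{\mathbb E}g(a_i)$. Then $|g|_2\le20\,\widehat{\mathbb E}g(a_i)$ by Lemma 5.3(1). Regularity gives $\mathbb Eg\ge(1-20\delta_0)\widehat{\mathbb E}g(a_i)\ge\sigma/40$, that is,
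$$\mathbb E\operatorname{tr}\Phi[a]\ge\mathbb E\|Sa\|^2+\sigma/40. \tag{18}$$

*The mean norm increases by less.* Write $\Phi[a]=\|\Phi[a]\|\,X$ with $\|X\|=1$. Then $\|X-aa^T\|\le2\|\Phi[a]-aa^T\|$, so
$$\|\Phi[a]\|=\langle X,\Gamma_S[a]\rangle+\langle X,D[a]\rangle\le\|Sa\|^2+\|F(a)\|+2\|\Phi[a]-aa^T\|\,\|D[a]\| .$$
By (16) and Cauchy–Schwarz,
$$\mathbb E\|\Phi[a]\|\le\mathbb E\|Sa\|^2+O(\sqrt{\delta_0}\,\sigma).$$
Together with (18) and the last hypothesis, this gives $\sigma\lesssim\sqrt{\delta_0}\,\sigma$. So $\sigma=0$ if $\delta_0$ is small enough. ∎

### 5.5 Global rigidity

**Theorem 5.8.** *There is an absolute integer constant $C$ with the following property. Let $k\ge2$ and $m\ge Ck^2$, and let $a_1,\dots,a_m,b_1,\dots,b_m$ be independent uniform unit vectors in $\mathbb R^k$. With probability at least $1/2$, the matrix $(\langle a_i,b_j\rangle^2)$ has rank $n$ and a unique size-$k$ psd factorization.*

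*Proof.* We fix absolute constants in the following order.

- Take $\delta_0$ from Proposition 5.7.
- Choose $\delta$ so that $\delta^{1/4}$ is a sufficiently small multiple of $\delta_0$.
- Take $\eta$ and $k_1$ from Proposition 5.5.
- Choose $\varepsilon$ so that $\sqrt\varepsilon$ is a sufficiently small multiple of $\min(\eta,\delta)$.

Let $k\ge k_0:=\max(k_1,1/\delta_0)$ and $m\ge(240k/\varepsilon)^2$. By Lemma 5.2, both samples are $\varepsilon$-regular with probability at least $0.8$. In that case the matrix has rank $n$. Moreover, $X=\widehat{\mathbb E}\,b_jb_j^T-I/k$ is traceless, so regularity for the form $b^TXb$ and (5) give $\|X\|\le\sqrt2\,\varepsilon/k$. Thus Proposition 5.5 applies conditionally on the $b_j$. With probability at least $0.7$, both samples are regular and its conclusion holds.

Assume this, and let $\Phi$ be a transition map. By Lemmas 5.3(3) and 2.1, we may normalize it. Propositions 5.4 and 5.5 give an orthogonal matrix $Q$ with
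$$|\Psi-\Gamma_Q|_2\le10\,\widehat{\mathbb E}\,\|\Psi[b_j]-\Gamma_Q[b_j]\|\lesssim\sqrt\varepsilon+\delta^{1/4}.$$
Since $|\Phi-\Psi|_2\lesssim\sqrt\varepsilon$, both $\Phi$ and $\Psi$ lie within $\delta_0$ of $\Gamma_Q$. By (8), one of them satisfies the last hypothesis of Proposition 5.7. That map is a congruence, and hence so is the other.

It remains to treat each of the finitely many $k<k_0$. The law of large numbers for $f$ and $|f|$ holds uniformly over the compact set of quartic forms with $|f|_2=1$. So, with probability tending to one as $m\to\infty$, every nonzero quartic that is nonnegative at all $a_i$ has positive mean. In that case no nonzero quartic vanishes at all $a_i$. By conic duality, $k\,\mathbb E\,a^{\otimes4}$ lies in the interior of the cone generated by the $a_i^{\otimes4}$, so it is a positive combination of them. The same holds for the $b_j$. Since $k\,\mathbb E\,aa^T=I$, the factorization is balanced. It is unique by Theorem 4.1(3). Enlarging $C$ covers all $k<k_0$. ∎

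*Proof of Theorem 1.1.* Part 1 is Theorem 3.2. Part 2 combines Theorem 4.1 and Proposition 4.2.

For part 3, rescale the random factors to have trace one. Form $\lfloor N/(Ck^2)\rfloor$ disjoint groups, each with $Ck^2$ factors from each side. By Theorem 5.8, each group independently gives a submatrix of rank $n$ with a unique factorization, with probability at least $1/2$. By Section 2, one such submatrix suffices. The probability of failure is therefore at most $2^{1-N/(Ck^2)}$, and we take $\gamma=(\log2)/C$. ∎
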